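\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BL}{\mathbb L}
\newcommand{\BT}{\mathbb T}
\newcommand{\fC}{\mathfrak C}
\newcommand{\GL}{\mathrm{GL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\umu}{\boldsymbol\mu}
\newcommand{\ulambda}{\boldsymbol\lambda}
\newcommand{\ukappa}{\boldsymbol\kappa}
\newcommand{\um}{\boldsymbol m}
\newcommand{\ue}{\boldsymbol e}
\newcommand{\ua}{\boldsymbol a}
\newcommand{\ub}{\boldsymbol b}
\newcommand{\up}{\boldsymbol p}
\newcommand{\uq}{\boldsymbol q}
\newcommand{\uv}{\boldsymbol v}
\newcommand{\uw}{\boldsymbol w}
\newcommand{\ux}{\boldsymbol x}
\newcommand{\uy}{\boldsymbol y}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
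\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotics of Complex Bessel Kernels]{Asymptotics of Complex Bessel Kernels of High Rank: \\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qi's asymptotic expansion for the fundamental Bessel kernels over $\BC$, in every rank and with full uniformity in the index. It consists of one contour shift followed by Laplace's method.
\end{abstract}

\maketitle

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}

This article is concerned with the \textit{fundamental Bessel kernel} $J_{(\umu,\um)}(z)$ of rank $n$ over $\BC$. It is the kernel of the Hankel transform at a complex place in the Vorono\"{\i} summation formula for $\GL_n$ \cite{IT}. Its analytic theory was developed by Qi \cite{Qi2}, and culminates in the expansion
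\begin{equation}\label{eq: main}
\begin{split}
J_{(\umu,\um)}(z^n)=\sum_{\xi^n=1}\frac{e\big(n(\xi z+\overline{\xi z})\big)}{n|z|^{n-1}[\xi z]^{|\um|}}
\sum_{\substack{\alpha,\,\beta\geq 0\\ \alpha+\beta<A}}
\frac{B_\alpha(\ulambda^+)B_\beta(\ulambda^-)}{(2\pi i\xi z)^{\alpha}(2\pi i\overline{\xi z})^{\beta}}&\\
{}+O_{A,n}\big(\fC^{2A}|z|^{-A-n+1}\big)&
\end{split}
\end{equation}
for $|z|\gg_{A,n}\fC^2$; see \cite[Theorem 8.6]{Qi2} or \cite[Theorem 16.6]{Qi3}. Here $\fC$ measures the size of the index $(\umu,\um)$, and $B_\alpha$ is a symmetric polynomial of degree $2\alpha$. The remaining notation is explained in \S\ref{sec: notations}. The expansion has been applied to additive twists and to subconvexity over number fields \cite{Qi4,Qi5}.

We shall prove \eqref{eq: main} for all $|z|\geq\fC^2$, starting from the definition of the kernel (Theorem \ref{thm: main}). As in \cite{Qi2}, there is no restriction on the size of $\Re\umu$.

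\subsection{The proof by connection formulae}

The only earlier proof known to us is that of \cite{Qi2,Qi3}. A residue computation first writes the kernel as a bilinear form in power series solutions of two differential equations of order $n$. These are then exchanged for solutions normalized at infinity. This step needs the solution of the connection problem in \cite[\S 8]{Qi1}, which in turn rests on the regularization and the stationary phase analysis of a divergent real integral. A matrix identity for symmetric polynomials and a study of sectors show that no exponentially large product survives. Finally, the uniform error term comes from the asymptotic theory of the differential equation \cite[Theorem 7.27]{Qi1}. None of these results is used below.

\subsection{The proof by a contour shift}

Formally, $J_{(\umu,\um)}(z^n)$ is an integral over the torus $t_1\cdots t_n=1$ with phase $2\Re\big(z(t_1+\cdots+t_n)\big)$. The stationary points are $(\xi,\dots,\xi)$ with $\xi^n=1$, one for each term of \eqref{eq: main}.

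In \S\ref{sec: integral}, we shall treat $t_l$ and $\overline t_l$ as independent variables and push the torus along an explicit vector field. This gives an absolutely convergent integral for the kernel, valid for every index.

In \S\ref{sec: asymptotics}, we shall see that near each stationary point the new contour is exactly a product of two real balls. The integral there is a product of two Laplace integrals, and the rest is exponentially small. Cauchy's inequality then gives the expansion, together with its uniformity.

\subsection{Related work}

The formal integral is taken from \cite[\S 6.3]{Qi2}, and originates in the Fourier type transforms of Miller and Schmid \cite{MS}. It is given a meaning for $\Re\umu$ in a small region in \cite[Theorem 6.2]{Qi2}, but is not used there for asymptotics. Its real analogue is treated by partial integration and stationary phase in \cite{Qi1}, with a weaker dependence on the index. Convolution identities for such kernels and their transforms are found in the work of Neretin \cite{Ner} and of Shen and Wu \cite{SW}.

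Deforming a contour along a gradient is the basic device of the saddle point method; see Pham \cite{Pha} and Witten \cite{Wit}. The idea of complexifying an integral over $\BC$ is also known. Bruggeman and Motohashi \cite[\S 12]{BM} use it for the kernel of rank two, and Gaiotto and Lamy-Poirier \cite[Appendix C]{GL} use it to split exponential integrals into holomorphic and antiholomorphic factors. What we add is a contour on which these ideas yield \eqref{eq: main} by elementary estimates.

\section{Notations and preliminaries}\label{sec: notations}

\subsection{General notations}

\begin{itemize}
\item[-] Write $e(s)=e^{2\pi is}$, $[z]=z/|z|$ and $d=n-1$. The letter $\xi$ stands for an $n$-th root of unity.
\item[-] On $\BC^n$, let $\up\cdot\uq=\sum p_lq_l$ be the bilinear product and $\|\up\|$ the Euclidean norm. Put $e^{\up}=(e^{p_1},\dots,e^{p_n})$ and $\ue=(1,\dots,1)$.
\item[-] Let $\BL=\{\up\in\BC^n:\sum p_l=0\}$ and $\BL_\BR=\BL\cap\BR^n$. The measure on $\BL_\BR$ is $d\ux=dx_1\cdots dx_d$.
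\item[-] For an index $(\umu,\um)\in\BL\times\BZ^n$, put $|\um|=\sum m_l$ and
\[
\ulambda^\pm=\umu\pm\tfrac12\big(\um-\tfrac1n|\um|\ue\big),\qquad
\fC=1+\max_l\big\{|\mu_l|,\ \big|m_l-\tfrac1n|\um|\big|\big\}.
\]
Thus $\ulambda^\pm\in\BL$ and $|\lambda^\pm_l|\leq2\fC$.
\item[-] The positive constants $c$, $C$ and $r$ depend only on $n$.
\end{itemize}

\subsection{The Bessel kernel}

We recall the definition from \cite[\S 4]{Qi2}. For $m\in\BZ$, set
\[
G_m(s)=i^{|m|}(2\pi)^{1-2s}\frac{\Gamma(s+\frac12|m|)}{\Gamma(1-s+\frac12|m|)}.
\]
For $(\umu,\um)\in\BL\times\BZ^n$ and $x>0$, define
\begin{align}
j_{(\umu,\um)}(x)&=\frac1{2\pi i}\int_{\mathcal C}\ \prod_{l=1}^nG_{m_l}(s-\mu_l)\,x^{-2s}ds,\label{eq: def j}\\
J_{(\umu,\um)}(xe^{i\phi})&=\frac1{2\pi}\sum_{k\in\BZ}j_{(\umu,\um+k\ue)}(x)e^{ik\phi}.\label{eq: def J}
\end{align}
The contour $\mathcal C$ runs upward, has all the poles on its left, and agrees outside a compact set with a line $\Re s=\sigma<\frac12-\frac1{2n}$. By Stirling's formula, the product in \eqref{eq: def j} is $O(|\Im s|^{n(2\sigma-1)})$ at infinity, locally uniformly in $\umu$. So the integral converges absolutely and is entire in $\umu\in\BL$. The convergence of \eqref{eq: def J} will come out of the proof of Proposition \ref{prop: integral}.

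\subsection{The rank-one case}

Let $j_m(x)=2\pi i^{|m|}J_{|m|}(4\pi x)$, with $J_{|m|}$ the classical Bessel function. Then $j_m(x)\ll_m\min\{1,x^{-1/2}\}$, and the integrals of Bessel and Weber read
\begin{gather}
\int_0^{2\pi}e(2x\cos\phi)e^{-im\phi}d\phi=j_m(x),\label{eq: Bessel}\\
\int_0^\infty j_m(x)x^{2s}\,\frac{2dx}{x}=G_m(s),\qquad 0<\Re s<\tfrac14;\label{eq: Weber}
\end{gather}
see \cite[\S\S 7.21, 2.2, 13.24]{Wat}. For $n=1$, \eqref{eq: def j} is the Mellin--Barnes integral for $j_m$ \cite[\S 6.5]{Wat}, so \eqref{eq: Bessel} gives $J_{(0,m)}(z)=[z]^{-m}e(z+\overline z)$. This is \eqref{eq: main} with $B_0=1$, all other $B_\alpha$ zero, and no error. From now on $n\geq2$.

\section{An integral representation of the Bessel kernel}\label{sec: integral}

\subsection{A vector field on the torus}

We use logarithmic coordinates. Let
\[
\Lambda=\BL\cap(2\pi i\BZ)^n,\qquad \BT=\BL/\Lambda,\qquad
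d\uw=\prod_{l=1}^d2\,d(\Re w_l)\,d(\Im w_l).
\]
Let $\uw_\xi\in\BT$ be the point with $e^{\uw_\xi}=\xi\ue$, and put $N=N(\uw)=\|e^{\uw}\|$. Since $\sum\Re w_l=0$, we have
\begin{equation}\label{eq: N}
N\geq1,\qquad \|\Re\uw\|\leq2n\max_l\Re w_l\leq2n\log N.
\end{equation}
Hence $N$ is proper, and $e^{-\epsilon N}$ is integrable on $\BT$ for each $\epsilon>0$. For $\ub\in\BL$, define
\[
\eta(\uw,\ub)=\Re\big(e^{\uw}\cdot\overline{\ub}\big)-N\|\ub\|^3.
\]
This quantity will measure the decay gained by the contour shift.

\begin{lem}\label{lem: field}
There are $c>0$, $0<r\leq\frac12$ and a smooth map $\ub:\BT\to\BL$, depending only on $n$, with the following properties.

{\rm(1).} $\|\ub\|\leq\frac12$, and the first derivatives of $\ub$ are bounded.

{\rm(2).} The balls of radius $r$ about the $\uw_\xi$ are embedded and disjoint, and on them $\ub(\uw_\xi+\uv)=\xi\uv$.

{\rm(3).} The function $\eta(\uw)=\eta(\uw,\ub(\uw))$ is nonnegative, and $\eta(\uw)\geq cN$ outside the open balls of radius $\frac12r$ about the $\uw_\xi$.
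\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $\BC^n$ onto $\BL$, and put $\ub_\infty=\Pi e^{\uw}/(2N)$. It satisfies (1), being a smooth function of $e^{\uw}\in\BC^n\smallsetminus\{0\}$ that is homogeneous of degree zero. It vanishes only at the $\uw_\xi$. As $e^{\uw}\cdot\overline{\ub}_\infty=2N\|\ub_\infty\|^2$, we have
\[
\eta(\uw,\ub_\infty)\geq N\|\ub_\infty\|^2.
\]
Some $|e^{w_k}|$ is at least $N/\sqrt n$ and some $|e^{w_l}|$ is at most $1$. Thus
\[
2\|\Pi e^{\uw}\|\geq|e^{w_k}-e^{w_l}|\geq N/\sqrt n-1,
\]
and $\|\ub_\infty\|\geq1/(8\sqrt n)$ once $N\geq2\sqrt n$.

Near $\uw_\xi$, the relation $\sum v_l=0$ gives $\eta(\uw_\xi+\uv,\xi\uv)=\|\uv\|^2+O(\|\uv\|^3)$. Choose $r\leq\frac14$ so that this is positive for $0<\|\uv\|\leq2r$, and so that the balls of radius $2r$ are embedded and disjoint. Take a smooth $0\leq\rho(\uv)\leq1$, supported in $\|\uv\|<2r$ and equal to $1$ for $\|\uv\|\leq r$. Set $\ub=\rho\,\xi\uv+(1-\rho)\ub_\infty$ on these balls and $\ub=\ub_\infty$ elsewhere. Then (1) and (2) hold. Since $\eta(\uw,\ub)$ is concave in $\ub$, we have $\eta(\uw)>0$ except at the $\uw_\xi$. Now (3) follows from the bound above for large $N$, and from compactness for bounded $N$.
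\end{proof}

\subsection{The contour shift}

For $z\in\BC^\times$, $\delta\geq0$ and $\up,\uq\in\BL$, define
\[
F_\delta(\up,\uq;z)=\exp\bigg(2\pi i\sum_{l=1}^n\big(ze^{p_l}+\overline ze^{q_l}\big)-\ulambda^+\cdot\up-\ulambda^-\cdot\uq-\delta|z|^2\sum_{l=1}^ne^{p_l+q_l}\bigg).
\]
For $\ukappa\in\Lambda$ we have $\ulambda^+\cdot\ukappa+\ulambda^-\cdot\overline{\ukappa}=\um\cdot\ukappa\in2\pi i\BZ$. So $F_\delta$ is a holomorphic function on
\[
\BT_\BC=(\BL\times\BL)/\{(\ukappa,\overline{\ukappa}):\ukappa\in\Lambda\}.
\]
For $0\leq\tau\leq1$, define $\gamma_\tau:\BT\to\BT_\BC$ by
\begin{equation}\label{eq: contour}
\gamma_\tau(\uw)=(\uw+i\tau\ua,\ \overline{\uw}+i\tau\overline{\ua}),\qquad \ua=\overline{[z]\,\ub(\uw)}.
\end{equation}
Let $\Omega=\bigwedge_{l=1}^d(i\,dp_l\wedge dq_l)$. Then $\gamma_0^*\Omega=d\uw$, and $\gamma_1^*\Omega=D(\uw;z)\,d\uw$ with a Jacobian $D\ll_n1$, by Lemma \ref{lem: field} (1).

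\begin{lem}\label{lem: bound}
We have
\[
|F_\delta(\gamma_\tau(\uw);z)|\leq\exp\Big(-4\pi\tau|z|\,\eta(\uw)+C\fC\sqrt N-\tfrac12\delta|z|^2N^2\Big).
\]
\end{lem}

\begin{proof}
Let $(\up,\uq)=\gamma_\tau(\uw)$. Since $|\sin u-u|\leq|u|^3$ for complex $|u|\leq1$,
\[
\Im\sum_l\big(ze^{p_l}+\overline ze^{q_l}\big)=2\Re\sum_lze^{w_l}\sin(\tau a_l)\geq2\tau|z|\,\eta(\uw).
\]
Next, by \eqref{eq: N},
\[
\Re\big(\ulambda^+\cdot\up+\ulambda^-\cdot\uq\big)=2\Re\umu\cdot\Re\uw+O_n(\fC)\ll_n\fC\sqrt N.
\]
Finally, $\Re e^{p_l+q_l}=|e^{w_l}|^2\cos(2\tau\Re a_l)\geq\frac12|e^{w_l}|^2$, as $|a_l|\leq\frac12$.
\end{proof}

\begin{prop}\label{prop: integral}
For all $(\umu,\um)\in\BL\times\BZ^n$ and $z\in\BC^\times$,
\begin{equation}\label{eq: integral}
J_{(\umu,\um)}(z^n)=[z]^{-|\um|}\int_\BT F_0(\gamma_1(\uw);z)D(\uw;z)\,d\uw,
\end{equation}
and the integral converges absolutely.
\end{prop}

\begin{proof}
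Let $I_\delta(z)$ be the right side of \eqref{eq: integral} with $F_\delta$ in place of $F_0$. By Lemmas \ref{lem: field} (3) and \ref{lem: bound}, its integrand is $O(e^{-c|z|N})$, uniformly in $\delta\geq0$ and locally uniformly in $(z,\umu)$. Differentiation in $z$ or $\overline z$ costs only powers of $N$. Hence $I_0$ is smooth in $z$ and entire in $\umu$, and $I_\delta\to I_0$ locally uniformly as $\delta\to0$.

Let $\delta>0$. The form $F_\delta\Omega$ is holomorphic of top degree, hence closed. Apply Stokes' theorem to its pullback under \eqref{eq: contour} on $[0,1]\times\{\|\Re\uw\|\leq R\}$. The side $\|\Re\uw\|=R$ has area $O(R^{d-1})$, and on it $N\geq e^{R/(2n)}$. The homotopy has bounded first derivatives and $\eta\geq0$, so by Lemma \ref{lem: bound} the contribution of this side tends to zero as $R\to\infty$. We may therefore replace $\gamma_1$ by $\gamma_0$, which gives
\[
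I_\delta(z)=\int_\BT\prod_{l=1}^n\varphi_l(ze^{w_l})\,d\uw,\qquad
\varphi_l(t)=[t]^{-m_l}|t|^{-2\mu_l}e(t+\overline t)e^{-\delta|t|^2}.
\]
This is the value at $z^n$ of the absolutely convergent convolution $K_\delta=\varphi_1*\cdots*\varphi_n$ on $\BC^\times$, with Haar measure $2\,dx\,d\phi/x$ in polar coordinates. Letting $\delta\to0$, we see that $I_0(z)=K_0(z^n)$ for a smooth function $K_0$ on $\BC^\times$. Put
\[
K_{\delta,k}(x)=\int_0^{2\pi}K_\delta(xe^{i\phi})e^{-ik\phi}d\phi.
\]
As $K_0$ is the sum of its Fourier series, it remains to show that $K_{0,k}=j_{(\umu,\um+k\ue)}$.

Both sides are entire in $\umu\in\BL$, so we may assume that all $|\Re\mu_l|<\frac18$. The functions $f_l(x)=x^{-2\mu_l}j_{m_l+k}(x)$ then lie in $L^1(\BR_+,x^{1/4}\cdot2dx/x)$, which is a Banach algebra under convolution with respect to $2dx/x$. By \eqref{eq: Bessel}, $K_{\delta,k}$ is the convolution of the $f_l(x)e^{-\delta x^2}$. As $\delta\to0$, it tends to $f_1*\cdots*f_n$ in norm, and to $K_{0,k}$ pointwise. So the continuous function $K_{0,k}$ equals $f_1*\cdots*f_n$ almost everywhere, and \eqref{eq: Weber} yields
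\[
\int_0^\infty K_{0,k}(x)x^{2s}\,\frac{2dx}x=\prod_{l=1}^nG_{m_l+k}(s-\mu_l),\qquad\Re s=\tfrac18.
\]
Since $n\geq2$, the line $\Re s=\frac18$ is an admissible contour in \eqref{eq: def j}, and the product is integrable on it. Mellin inversion finishes the proof.
\end{proof}

\section{The asymptotic expansion}\label{sec: asymptotics}

\subsection{Factorization at the stationary points}

For $z\in\BC^\times$ and $\ulambda\in\BL$, choose $\omega$ with $\omega^2=i/[z]$ and define
\[
W(z;\ulambda)=\sqrt n\,|z|^{d/2}\int_{\ux\in\BL_\BR,\ \|\ux\|<r}\exp\bigg(2\pi iz\sum_{l=1}^n(e^{\omega x_l}-1)-\omega\,\ulambda\cdot\ux\bigg)d\ux.
\]
The substitution $\ux\mapsto-\ux$ shows that the sign of $\omega$ is immaterial.

\begin{prop}\label{prop: factor}
For $|z|\geq\fC^2$, we have
\[
J_{(\umu,\um)}(z^n)=\sum_{\xi^n=1}\frac{e\big(n(\xi z+\overline{\xi z})\big)}{n|z|^{n-1}[\xi z]^{|\um|}}\,W(\xi z;\ulambda^+)\,W(\overline{\xi z};\ulambda^-)+O_n\big(e^{-c|z|}\big).
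\]
\end{prop}

\begin{proof}
Fix $\xi$, and let $\omega^2=i/[\xi z]$, so that $(i\overline\omega)^2=i/[\overline{\xi z}]$. Let $U_\xi$ be the set of points $\uw=\uw_\xi+\uv$ with
\[
\uv=\tfrac12\omega(\ux-i\uy),\qquad\ux,\uy\in\BL_\BR,\quad\|\ux\|,\|\uy\|<r.
\]
It lies between the open balls of radii $\frac12r$ and $r$ about $\uw_\xi$. On $U_\xi$, Lemma \ref{lem: field} (2) gives $i\ua=\omega^2\overline{\uv}$ and $i\overline{\ua}=-\overline\omega^2\uv$. Therefore
\[
\gamma_1(\uw)=(\uw_\xi+\omega\ux,\ \overline{\uw}_\xi+i\overline\omega\uy),\qquad
D=\det\begin{pmatrix}1&\omega^2\\-\overline\omega^2&1\end{pmatrix}^{d}=2^d.
\]
Moreover $d\uw=2^{-d}d\ux\,d\uy$, and
\[
F_0(\uw_\xi+\up,\overline{\uw}_\xi+\uq;z)=\xi^{-|\um|}F_0(\up,\uq;\xi z).
\]
Since $F_0$ is a function of $\up$ times a function of $\uq$, the part of \eqref{eq: integral} over $U_\xi$ is exactly the term indexed by $\xi$ in the statement.

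Outside the $U_\xi$ we have $\eta\geq cN$. Also
\[
C\fC\sqrt N\leq C\sqrt{|z|N}\leq c|z|N+C^2/(4c).
\]
By Lemma \ref{lem: bound}, the integrand there is $O_n(e^{-2c|z|N})$. As $|z|,N\geq1$, this is $O_n(e^{-c|z|}e^{-cN})$, and $e^{-cN}$ is integrable.
\end{proof}

\subsection{Laplace's method}

Let $d\nu(\ux)=\sqrt n\,(2\pi)^{-d/2}e^{-\|\ux\|^2/2}d\ux$. This is the standard Gaussian probability measure on $\BL_\BR$, because the quadratic form $\|\ux\|^2$ in $x_1,\dots,x_d$ has determinant $n$. Define polynomials $P_j$ and $B_\alpha$ by
\begin{gather}
E(h,\ux)=\exp\bigg(-h\,\ulambda\cdot\ux-\sum_{k\geq3}\frac{h^{k-2}}{k!}\sum_{l=1}^nx_l^k\bigg)=\sum_{j\geq0}P_j(\ux,\ulambda)h^j,\notag\\
B_\alpha(\ulambda)=(-1)^\alpha\int_{\BL_\BR}P_{2\alpha}(\ux,\ulambda)\,d\nu(\ux).\label{eq: B}
\end{gather}
Then $B_0=1$, and $B_\alpha$ is symmetric in $\ulambda\in\BL$. The part of $P_j$ of highest degree in $\ulambda$ is $(-\ulambda\cdot\ux)^j/j!$. Hence $B_\alpha$ has degree $2\alpha$, with leading part $(-\frac12\ulambda\cdot\ulambda)^\alpha/\alpha!$.

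\begin{lem}\label{lem: Laplace}
Let $A$ be a positive integer, let $X\geq1$, and let $\ulambda\in\BL$ satisfy $\max|\lambda_l|\leq2X$. For $|z|\geq X^2$,
\[
W(z;\ulambda)=\sum_{\alpha=0}^{A-1}\frac{B_\alpha(\ulambda)}{(2\pi iz)^\alpha}+O_{A,n}\big(X^{2A}|z|^{-A}\big).
\]
\end{lem}

\begin{proof}
Put $h=\omega(2\pi|z|)^{-1/2}$, so that $h^2=-1/(2\pi iz)$. Replacing $\ux$ by $|h|\ux$ and using $\sum x_l=0$, we get
\[
W(z;\ulambda)=\int_{|h|\|\ux\|<r}E(h,\ux)\,d\nu(\ux).
\]
Let $R=\max\{X,\|\ux\|\}$. Since $\sum_{k\geq3}1/k!<\frac14$, for complex $|u|\leq1/R$ we have
\[
|E(u,\ux)|\leq M(\ux)=\exp\big(2\sqrt n\,\|\ux\|+\tfrac14\|\ux\|^2\big).
\]
Cauchy's inequality gives $|P_j|\leq MR^j$. Put $S=\sum_{j<2A}P_jh^j$. Inside the domain of integration $|h|R\leq\frac12$, so $|E-S|\leq2M(|h|R)^{2A}$. Outside it $|h|R\geq r$, so $S\ll_{A,n}M(|h|R)^{2A}$. As $R\leq X(1+\|\ux\|)$ and $M(\ux)(1+\|\ux\|)^{2A}$ is $\nu$-integrable,
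\[
W(z;\ulambda)=\int_{\BL_\BR}S\,d\nu+O_{A,n}\big((X|h|)^{2A}\big).
\]
The terms of $S$ with $j$ odd integrate to zero, because $E(-h,-\ux)=E(h,\ux)$. The others are given by \eqref{eq: B}.
\end{proof}

\begin{thm}\label{thm: main}
Let $(\umu,\um)\in\BL\times\BZ^n$, and let $A$ be a positive integer. Then the expansion \eqref{eq: main} holds for all $|z|\geq\fC^2$, with the symmetric polynomials $B_\alpha$ of degree $2\alpha$ given by \eqref{eq: B}. The implied constant depends only on $A$ and $n$.
\end{thm}

\begin{proof}
Insert Lemma \ref{lem: Laplace}, with $X=\fC$, into Proposition \ref{prop: factor} and multiply out. Since $B_\alpha(\ulambda^\pm)\ll_{\alpha,n}\fC^{2\alpha}$ and $\fC^2/|z|\leq1$, the products with $\alpha+\beta\geq A$ and those involving a remainder are $O_{A,n}(\fC^{2A}|z|^{-A})$. Lastly, $e^{-c|z|}\ll_{A,n}|z|^{-A-n+1}$.
\end{proof}

\subsection{The coefficients}

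In \cite[\S 7]{Qi1} and \cite{Qi2}, the $B_\alpha$ are specified as the coefficients of the formal solution at infinity of the Bessel equation. In the variable $y=-i\xi z$, that equation is
\begin{equation}\label{eq: ODE}
\prod_{l=1}^n\Big(\frac yn\frac{d}{dy}+\lambda_l\Big)V=(-y)^nV.
\end{equation}
We check that the two definitions agree.

\begin{lem}
Let $\ulambda\in\BL$. The only formal solution of \eqref{eq: ODE} of the shape $e^{-ny}y^{-d/2}\sum_{\alpha\geq0}c_\alpha(-y)^{-\alpha}$ with $c_0=1$ is given by $c_\alpha=B_\alpha(\ulambda)$.
\end{lem}

\begin{proof}
For $V=e^{-ny}y^{-d/2-\alpha}$, the difference of the two sides of \eqref{eq: ODE} is $V$ times a polynomial $-\alpha(-y)^{d}+(\text{lower powers of }y)$. So $c_0$ determines all the $c_\alpha$.

For $y>0$, consider
\[
V(y;\ulambda)=\int_{\BL_\BR}\exp\Big(-y\sum_le^{x_l}-\ulambda\cdot\ux\Big)d\ux.
\]
The substitution $t_l=ye^{x_l}$ gives $n\int_0^\infty V(y;\ulambda)y^{ns-1}dy=\prod_l\Gamma(s-\lambda_l)$ for $\Re s$ large. By Mellin inversion and $\Gamma(s+1)=s\Gamma(s)$, the function $V$ solves \eqref{eq: ODE}. The part of the integral over $\|\ux\|<r$ is a constant multiple of $e^{-ny}y^{-d/2}W(iy/2\pi;\ulambda)$. The rest is exponentially smaller as $y\to\infty$, since the minimum of $\sum e^{x_l}$ there exceeds $n$. By Lemma \ref{lem: Laplace}, a constant multiple of $V$ has the series with $c_\alpha=B_\alpha(\ulambda)$ as its asymptotic expansion. Now $-V'$ is a sum of $n$ integrals of the same kind with shifted indices, so every derivative of $V$ has an expansion of this shape. The expansion may thus be differentiated termwise, and it solves \eqref{eq: ODE} formally.
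\end{proof}

\begin{example}\label{ex: rank two}
Let $n=2$, $\ulambda=(\mu,-\mu)$ and $\ux=(t,-t)$. Then $P_2=2\mu^2t^2-\frac1{12}t^4$ and $t$ has variance $\frac12$. So $B_1=\frac1{16}-\mu^2$, and
\[
W(z;\ulambda)=1+\frac{i(16\mu^2-1)}{32\pi z}+\cdots.
\]
This matches Hankel's expansion of $H^{(1)}_{2\mu}(4\pi z)$, the function that occurs in the explicit formula for the kernel of rank two \cite[\S 7.3]{Qi2}.
\end{example}

\subsection{Concluding remarks}

\begin{rem}
The factor $(2\pi)^{-\alpha-\beta}$ in \eqref{eq: main} is not printed in \cite[Lemma 8.2, Theorem 8.6]{Qi2}. It belongs there, since \cite[Proposition 8.1]{Qi2} is applied at the arguments $2\pi z$ and $2\pi\overline z$; compare Example \ref{ex: rank two}.
\end{rem}

\begin{rem}
The variant \cite[Theorem 8.7]{Qi2} writes the kernel as $n$ oscillatory terms, whose amplitudes have the expansions in \eqref{eq: main}, plus an exponentially small remainder. Proposition \ref{prop: factor} supplies such amplitudes, independent of $A$. Our remainder may be absorbed into one amplitude without affecting its expansion, so this variant follows as well. The exact connection formulae of \cite[\S 7]{Qi2} are bypassed here, and we do not reprove them.
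\end{rem}

\end{document}
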